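\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mk}{\mathbb{M}^n_{k_0}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of existence and indecomposability of isoperimetric regions in non-compact manifolds under Ricci curvature conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc abstract}. Mondino and Nardulli proved that a non-compact Riemannian $n$-manifold with $\Ric_g\ge (n-1)k_0g$ which is $C^0$-locally asymptotic to the simply connected space form of curvature $k_0\le0$ has isoperimetric regions of every volume, and that these are indecomposable if $k_0=0$. We give a short proof of both statements. Existence follows from an isoperimetric inequality at infinity, obtained by cutting a set along spheres. Indecomposability follows from the gradient estimate for the heat flow. The proof uses no concentration-compactness, no regularity or boundedness of minimizers, and no second variation of area.

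\bigskip
\centerline{\bf AMS subject classification:}
\centerline{49Q20, 53C21, 58J35.}

\section{Introduction}\label{s:intro}

On a \emph{compact} Riemannian manifold the direct method produces a set of least perimeter for each admissible volume. On a \emph{non-compact} one, a minimizing sequence can lose volume at infinity, and minimizers need not exist. The purpose of this paper is to give a simple proof of the following theorem of Mondino and Nardulli, the main result of \cite{MN}. The terminology is recalled in Section \ref{s:prelim}.

\begin{thm}\label{thm:main}
Let $(M^n,g)$, $n\ge2$, be a complete, connected, non-compact Riemannian manifold and let $k_0\le0$. Assume that
\begin{enumerate}
\item $(M,g)$ is $C^0$-locally asymptotic to the simply connected space form $\Mk$ of curvature $k_0$,
\item $\Ric_g\ge(n-1)k_0\,g$,
\item there is $v_0>0$ such that $V(B(p,1))\ge v_0$ for all $p\in M$.
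\end{enumerate}
Then each $v>0$ is the volume of an isoperimetric region. If $k_0=0$, every isoperimetric region is indecomposable.
\end{thm}

Connectedness and non-compactness are implicit in the statement in \cite{MN}. The earlier approaches known to us are the following.
\begin{enumerate}
\item In \cite{MN}, existence is deduced from Nardulli's \emph{generalized existence theorem} \cite{Nar} (see also \cite{MFN}), which realizes the lost volume as finitely many isoperimetric regions in limit manifolds. One also needs that isoperimetric regions are bounded.
\item Antonelli, Fogagnolo and Pozzetta \cite{AFP} weaken the first assumption to Gromov--Hausdorff convergence. They use an \emph{asymptotic mass decomposition} in $\mathsf{RCD}$ spaces, refined in \cite{ANP}.
\item In \cite{MN}, indecomposability comes from the \emph{second variation of area}, directly or through the concavity of the profile \cite{BP,Bay}. This requires the regularity theory of isoperimetric boundaries and a cutoff near the singular set.
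\item Antonelli, Pasqualetto, Pozzetta and Semola \cite{APPS} obtain sharp concavity without that regularity theory. They combine the mass decomposition with \emph{mean curvature barriers} in $\mathsf{RCD}$ spaces; see the survey \cite{Poz}.
\end{enumerate}
These works prove more than Theorem \ref{thm:main}, and we do not recover their further conclusions. For Theorem \ref{thm:main} itself much less is needed. Besides basic facts on perimeter, we use only the isoperimetric inequality in $\Mk$, the Bishop--Gromov inequality, and the gradient estimate for the heat semigroup.

For existence, we never look for a limit of the escaping part of a minimizing sequence. We show that \emph{every} set of bounded volume lying far enough out almost satisfies the isoperimetric inequality of $\Mk$ (Lemma \ref{lem:infinity}). Then, as in \cite{MN}, we replace the lost volume by a distant ball. The ball may overlap the limit set, because the overlap pays for itself. For indecomposability, we apply the heat flow to a minimizer and deduce that the ratio $I_M(v)/v$ is strictly decreasing, where $I_M$ is the isoperimetric profile (Proposition \ref{pro:ratio}).

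\begin{rem}
Several ingredients are borrowed. The splitting of a minimizing sequence is that of Ritor\'e and Rosales \cite{RR}, and the comparison for balls is due to Morgan and Johnson \cite{MJ}; we include the short proofs. The choice of radii in Lemma \ref{lem:infinity} is the one in Wenger's proof \cite{Wen} of Gromov's filling inequality. Cutting into pieces of bounded diameter to globalize a local inequality is a familiar scheme; see \cite{Muk} for a recent discrete instance. The heat flow estimates are due to Bakry and Ledoux \cite{BL}, and semigroup methods in isoperimetry are developed in \cite{Led,Mil,DM}. The statement of Proposition \ref{pro:ratio} is known, since it follows from strict concavity of the profile. We have not found in the literature its proof by heat flow, nor the direct route to existence given here.
\end{rem}

Section \ref{s:prelim} fixes notation and states the classical results that we quote. Section \ref{s:ineq} proves three general inequalities. Section \ref{s:proof} proves Theorem \ref{thm:main}: first existence, then the case $k_0=0$.

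\section{Notation and preliminaries}\label{s:prelim}

Throughout, $M$ is complete, connected and non-compact. We write $V$ for the volume, $\P(E)$ for the perimeter of $E$, and $\P(E;O)$ for its perimeter in an open set $O$. The \emph{isoperimetric profile} is
$$I_M(v)=\inf\{\P(E): V(E)=v\},$$
and a set of volume $v$ attaining the infimum is an \emph{isoperimetric region}. A set $\Omega$ of finite perimeter is \emph{indecomposable} if it has no partition into two sets $\Omega_1,\Omega_2$ of positive volume with $\P(\Omega)=\P(\Omega_1)+\P(\Omega_2)$.

We use the following standard facts \cite{MPPP,Rit}. The perimeter in an open set is lower semicontinuous under $L^1_{loc}$ convergence, and a sequence of sets with bounded perimeters has a subsequence converging in $L^1_{loc}$. One has
\begin{equation}\label{eq:submod}
\P(E\cup F)+\P(E\cap F)\le\P(E)+\P(F).
\end{equation}
If $E$ has finite volume and perimeter, there are $u_j\in C_c^\infty(M;[0,1])$ with $u_j\to\chi_E$ a.e.\ and $\int|\nabla u_j|\to\P(E)$. Finally, let $\ell:M\to\R$ be $1$-Lipschitz with sublevel sets of finite volume. Then for a.e.\ $r$
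\begin{gather}
\P(\{\ell<r\})\le \tfrac{d}{dr}V(\{\ell<r\}),\label{eq:coarea}\\
\P(E\cap\{\ell<r\})+\P(E\setminus\{\ell<r\})\le\P(E)+2\tfrac{d}{dr}V(E\cap\{\ell<r\}).\label{eq:cut}
\end{gather}
Both follow by approximating $\chi_{\{\ell<r\}}$ with $\min\{1,(r-\ell)_+/s\}$ as $s\downarrow0$.

Let $J$ be the isoperimetric profile of $\Mk$, and let $b(r)$ be the volume of its balls of radius $r$. The classical isoperimetric inequality says that $J(b(r))=b'(r)$. Here $b'=n\omega_n\,\mathrm{sn}^{n-1}$, where $\mathrm{sn}(r)$ is $r$ or $\sinh(\sqrt{-k_0}\,r)/\sqrt{-k_0}$. Thus $J'(b)=(n-1)\,\mathrm{sn}'/\mathrm{sn}$ is positive and decreasing, and $b\le\omega_n\mathrm{sn}^n$ because $\mathrm{sn}'\ge1$. So $J$ is continuous, increasing and concave, $J(0)=0$, and with $c_n=n\omega_n^{1/n}$
\begin{equation}\label{eq:J}
J(w)/w\ \text{ is non-increasing},\qquad J(w)\ge c_n w^{\frac{n-1}{n}}.
\end{equation}

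\begin{df}\label{df:asymp}
$(M,g)$ is \emph{$C^0$-locally asymptotic} to $(\Mk,g_0)$ if the following holds for every diverging sequence $p_j\in M$ and every $R>0$. There are a domain $D\subset\Mk$ containing a ball of radius $R$ and, for large $j$, $C^1$ embeddings $\Psi_j:D\to M$ such that $B(p_j,R)\subset\Psi_j(D)$ and $\Psi_j^*g\to g_0$ uniformly on $D$.
\end{df}

We shall use this assumption only in the following form. Given $R>0$ and $\eta\in(0,1)$, there is a compact set $K\subset M$ such that
\begin{equation}\label{eq:local}
\P(F)\ge(1-\eta)J(V(F))\qquad\text{whenever } F\subset B(p,R),\ p\notin K.
\end{equation}
Otherwise there would be counterexamples $F_j\subset B(p_j,R)$ with $p_j$ diverging. Take $\Psi_j$ for the radius $R+1$, so that $\lambda_j^{-2}g_0\le\Psi_j^*g\le\lambda_j^2g_0$ with $1\le\lambda_j\to1$. The isoperimetric inequality for $\Psi_j^{-1}(F_j)$ and \eqref{eq:J} give the contradiction
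$$\P(F_j)\ge\lambda_j^{1-n}J\big(\lambda_j^{-n}V(F_j)\big)\ge\lambda_j^{1-2n}J(V(F_j)).$$

The rest of this section is needed only for indecomposability. Assume $\Ric_g\ge0$ and let $H_t=e^{t\Delta}$ be the heat semigroup. It has a positive symmetric kernel and $H_t1=1$ \cite{Yau}, so it preserves integrals. Put
$$\varphi(y)=\frac{e^{-y^2/2}}{\sqrt{2\pi}},\qquad \Phi(y)=\int_{-\infty}^y\varphi,\qquad \U=\varphi\circ\Phi^{-1},\qquad \U(0)=\U(1)=0.$$
The following inequalities are from \cite{BL}; see also \cite[Proposition 2.1 and Theorem 3.1]{BGL}.

\begin{thm}[Bakry--Ledoux]\label{thm:BL}
If $\Ric_g\ge0$, $t>0$ and $u\in C_c^\infty(M;[0,1])$, then at every point
$$\sqrt{2t}\,|\nabla H_tu|\ \le\ \U(H_tu)\ \le\ H_t\,\U(u)+\sqrt{2t}\,H_t|\nabla u|.$$
\end{thm}

\begin{rem}
We recall how this follows from the Bakry--\'Emery gradient estimate $|\nabla H_tu|\le H_t|\nabla u|$. Replace $u$ by $\eta+(1-2\eta)u$, letting $\eta\downarrow0$ at the end. Set $u_s=H_{t-s}u$ and $G(s)=H_s\,\U(u_s)$. Since $\U\U''=-1$, we have $-G'=H_s(|\nabla u_s|^2/\U(u_s))$. By Cauchy--Schwarz, $-GG'\ge(H_s|\nabla u_s|)^2\ge|\nabla H_tu|^2$, and integration over $(0,t)$ gives the first inequality. That inequality, at time $t-s$, yields $-G'\le(2(t-s))^{-1/2}H_t|\nabla u|$, and integration gives the second.
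\end{rem}

\section{Some general isoperimetric inequalities on non-compact manifolds}\label{s:ineq}

We start with the comparison for balls \cite{MJ}.

\begin{lem}\label{lem:ball}
If $\Ric_g\ge(n-1)k_0g$, then $\P(B)\le J(V(B))$ for every metric ball $B\subset M$.
\end{lem}

\begin{proof}
Let $m(r)=V(B(p,r))$. By Bishop--Gromov, $m/b$ is non-increasing and at most $1$. So \eqref{eq:coarea} and \eqref{eq:J} give, for a.e.\ $r$,
$$\P(B(p,r))\le m'\le m\,\frac{b'}{b}=m\,\frac{J(b)}{b}\le J(m).$$
Lower semicontinuity extends this to all $r$.
\end{proof}

The next lemma takes the place of the generalized existence theorem. It removes from \eqref{eq:local} the restriction on the diameter.

\begin{lem}[Isoperimetric inequality at infinity]\label{lem:infinity}
Let $M$ be $C^0$-locally asymptotic to $\Mk$. For every $v>0$ and $\eps\in(0,1)$ there is a compact set $K\subset M$ such that
$$\P(F)\ge(1-\eps)J(V(F))\qquad\text{whenever } F\subset M\setminus K,\ V(F)\le v.$$
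\end{lem}

\begin{proof}
Put $\eta=\eps/3$, fix $R>1+nv^{1/n}/(\eta c_n)$, and take $K$ as in \eqref{eq:local}.

Let $G$ have finite perimeter and volume at most $v$. Let $p\notin K$ and $m(r)=V(G\cap B(p,r))$. We claim that
$$m'(r)\le\eta J(m(r))$$
for a set of radii $r\in(1,R)$ of positive measure. If not, then $m>0$ on $(1,R)$ and, by \eqref{eq:J}, $(m^{1/n})'\ge\eta c_n/n$ a.e.\ on this interval. This forces $m(R)>v$, which is false. By \eqref{eq:cut} and \eqref{eq:local}, we can therefore choose $r\in(1,R)$ with
\begin{equation}\label{eq:bite}
\P(G)\ge\P(G\setminus B(p,r))+(1-3\eta)\,J\big(V(G\cap B(p,r))\big).
\end{equation}

Now let $F\subset M\setminus K$ have finite perimeter and $0<V(F)\le v$, and let $p_1,p_2,\dots$ be dense in $M\setminus K$. Starting from $G_0=F$, apply \eqref{eq:bite} to $G_{i-1}$ and $p_i$. Call the radius $r_i$ and set
$$F_i=G_{i-1}\cap B(p_i,r_i),\qquad G_i=G_{i-1}\setminus B(p_i,r_i).$$
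Since $r_i>1$, the sets $F_i$ form a partition of $F$. Summing \eqref{eq:bite} and using \eqref{eq:J},
$$\P(F)\ge(1-\eps)\sum_iJ(V(F_i))\ge(1-\eps)\frac{J(V(F))}{V(F)}\sum_iV(F_i)=(1-\eps)J(V(F)).\qedhere$$
\end{proof}

The third inequality is an integrated form of Theorem \ref{thm:BL}. For a half-line in $\R$ it is an equality, with $f$ affine.

\begin{lem}\label{lem:heat}
Let $\Ric_g\ge0$, and let $A$ have finite perimeter and $0<V(A)<V(M)$. For every $\sigma>0$ there is a $\sigma^{-1}$-Lipschitz function $f:M\to\R$ such that
$$\int_M\Phi(f)=V(A),\qquad\int_M\varphi(f)\le\sigma\,\P(A).$$
\end{lem}

\begin{proof}
Let $t=\sigma^2/2$. Since $0<H_t\chi_A<1$, we can define $f=\Phi^{-1}(H_t\chi_A)$, and the first identity holds. Take $u_j\in C_c^\infty(M;[0,1])$ with $u_j\to\chi_A$ a.e.\ and $\int|\nabla u_j|\to\P(A)$. By dominated convergence, $H_tu_j\to H_t\chi_A$ and $H_t\,\U(u_j)\to0$ pointwise.

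As $(\Phi^{-1})'=1/\U$, the first inequality of Theorem \ref{thm:BL} says that $\Phi^{-1}(H_tu_j)$ is $\sigma^{-1}$-Lipschitz. Hence so is $f$. The second inequality gives $\varphi(f)\le\sigma\liminf_jH_t|\nabla u_j|$, and Fatou's lemma concludes the proof.
\end{proof}

\begin{cor}\label{cor:small}
If $\Ric_g\ge0$ and all unit balls have volume at least $v_0>0$, then $I_M(v)/v\to\infty$ as $v\to0$.
\end{cor}

\begin{proof}
Let $\Lambda>0$, let $A$ have finite perimeter and $0<V(A)\le v_0\Phi(-\Lambda-1)$, and take $f$ for $\sigma=1$. For each $p$ we have $V(A)\ge\int_{B(p,1)}\Phi(f)\ge v_0\Phi(f(p)-1)$, so $f\le-\Lambda$. For $y\le-\Lambda$ one has $\varphi(y)=\int_{-\infty}^y|z|\varphi(z)\,dz\ge\Lambda\Phi(y)$. Thus $\P(A)\ge\int\varphi(f)\ge\Lambda V(A)$.
\end{proof}

\section{Existence and indecomposability of isoperimetric regions}\label{s:proof}

From now on $M$ satisfies the assumptions of Theorem \ref{thm:main}. Placing disjoint unit balls along a ray issuing from $p$ gives
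\begin{equation}\label{eq:growth}
V(B(p,2N))\ge Nv_0\qquad\text{for all } p\in M,\ N\in\mathbb N.
\end{equation}
In particular there are balls of every volume, and $I_M\le J$ is finite by Lemma \ref{lem:ball}.

\subsection{Proof of the existence part of Theorem \ref{thm:main}}

\begin{pro}\label{pro:exist}
If $V(E_j)\to v\in(0,\infty)$ and $\P(E_j)\to L<\infty$, there is a set $\Omega\subset M$ with $V(\Omega)=v$ and $\P(\Omega)\le L$. Consequently $I_M$ is achieved at every $v>0$ and is lower semicontinuous on $(0,\infty)$.
\end{pro}

\begin{proof}
Passing to a subsequence, $E_j\to E$ in $L^1_{loc}$. Let $w=v-V(E)\ge0$ be the lost volume. We may assume that $\bar v=\sup_jV(E_j)$ is finite.

\medskip
\emph{STEP 1}: $\P(E)+J(w)\le L$.

Fix $\eps\in(0,1)$ and take $K$ from Lemma \ref{lem:infinity} for $\bar v$ and $\eps$. Write $B_r=B(o,r)$ for a fixed point $o$, and let $R$ be so large that $K\subset B_R$. Choose $r_j\in(R,2R)$ at which \eqref{eq:cut} holds for $E_j$ and $\frac{d}{dr}V(E_j\cap B_r)\le\bar v/R$. Then
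$$\P(E_j)+\frac{2\bar v}{R}\ge\P(E_j\cap B_{r_j})+\P(E_j\setminus B_{r_j})\ge\P(E_j;B_R)+(1-\eps)J\big(V(E_j\setminus B_{2R})\big).$$
Since $V(E_j\setminus B_{2R})\to v-V(E\cap B_{2R})\ge w$, we obtain
$$L+2\bar v/R\ge\P(E;B_R)+(1-\eps)J(w).$$
Let $R\to\infty$ and then $\eps\to0$.

\medskip
\emph{STEP 2}: \emph{the lost volume can be restored at cost at most $J(w)$}.

If $w=0$, take $\Omega=E$. Otherwise, take $K$ from Lemma \ref{lem:infinity} for $v$ and $\eps=\frac12$. By \eqref{eq:J} there is $\delta_0>0$ such that
$$\tfrac12J(\delta)\ge\delta\,J(w)/w\qquad\text{for } 0\le\delta\le\delta_0.$$
By \eqref{eq:growth} there is $\rho$ such that all balls of radius $\rho$ have volume greater than $v$. Since $V(E)<\infty$, we can choose $p$ so far out that $B(p,\rho)\cap K=\emptyset$ and $V(E\cap B(p,\rho))\le\delta_0$. As $V(B(p,\rho)\setminus E)>w$, some ball $B=B(p,r)$ with $r<\rho$ satisfies $V(B\setminus E)=w$.

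Put $\Omega=E\cup B$ and $\delta=V(E\cap B)\le\delta_0$. Then $V(\Omega)=v$. By \eqref{eq:submod}, Lemmas \ref{lem:ball} and \ref{lem:infinity}, and \eqref{eq:J},
\begin{align*}
\P(\Omega)&\le\P(E)+\P(B)-\P(E\cap B)\le\P(E)+J(w+\delta)-\tfrac12J(\delta)\\
&\le\P(E)+(w+\delta)\frac{J(w)}{w}-\delta\,\frac{J(w)}{w}=\P(E)+J(w)\le L.
\end{align*}

Applied to a minimizing sequence, this gives an isoperimetric region of volume $v$. Applied to isoperimetric regions of volumes $v_j\to v$, it gives $I_M(v)\le\liminf_j I_M(v_j)$.
\end{proof}

\subsection{The case $\Ric_g\ge0$}

\begin{pro}\label{pro:ratio}
If $k_0=0$, then $I_M(v)/v$ is strictly decreasing on $(0,\infty)$.
\end{pro}

\begin{proof}
Fix $v>0$. By Proposition \ref{pro:exist} and Corollary \ref{cor:small}, the function $I_M(w)/w$ attains its minimum $h$ on $(0,v]$, and it has a \emph{smallest} minimum point $a$. It suffices to prove that $a=v$, so suppose $a<v$.

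Let $A$ be an isoperimetric region of volume $a$, so that $\P(A)=ha$. For $\sigma>0$ take $f$ from Lemma \ref{lem:heat}; that lemma also shows that $h>0$. Define
$$m(x)=V\big(\{f>-h\sigma-x/\sigma\}\big),\qquad q(x)=e^{-hx}m(x),\qquad x\in\R.$$
These depend on $\sigma$, and they are finite because $\Phi(f)$ is integrable. We show that a Gaussian first moment of $q$ is non-positive. We then show that the growth of $m$ makes it positive for small $\sigma$.

\medskip
\emph{STEP 1}: \emph{the moment is non-positive}.

Let $\psi=\varphi-h\sigma\Phi$, so that $\psi(-\infty)=0$ and $\psi'(y)=-(y+h\sigma)\varphi(y)$. By Lemma \ref{lem:heat},
$$0=\sigma\P(A)-h\sigma a\ge\int_M\psi(f)=\int_\R\psi'(y)\,V(\{f>y\})\,dy.$$
Fubini's theorem applies because $\psi'$ is negative only for $y>-h\sigma$, where $V(\{f>y\})\le m(0)$. Substituting $y=-h\sigma-x/\sigma$ and dropping a positive factor, we get
\begin{equation}\label{eq:moment}
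\int_\R x\,e^{-x^2/(2\sigma^2)}\,q(x)\,dx\le0.
\end{equation}

\medskip
\emph{STEP 2}: $m(0)\to a$ \emph{as} $\sigma\to0$.

There is a universal constant $C$ with $\Phi\le C\varphi$ on $(-\infty,1]$ and $1-\Phi\le C\varphi$ on $[-1,\infty)$. If $h\sigma\le1$, it follows that $|\chi_{\{f>-h\sigma\}}-\Phi(f)|\le C\varphi(f)$. Integrating gives $|m(0)-a|\le C\sigma\P(A)$.

\medskip
\emph{STEP 3}: \emph{growth of $m$}.

The number $m(x)$ is the volume of $\{\ell<x\}$, where $\ell=-\sigma f-h\sigma^2$ is $1$-Lipschitz. By \eqref{eq:coarea}, $m'\ge I_M(m)$ a.e.\ on $\{m>0\}$. Since $m$ is non-decreasing, integrating $(\log m)'$ shows:
\begin{equation}\label{eq:gronwall}
\begin{gathered}
\text{if } I_M(w)\ge\lambda w \text{ for all } w\in(0,w_0],\\
\text{then } e^{-\lambda x}m(x)\text{ is non-decreasing on }\{m\le w_0\}.
\end{gathered}
\end{equation}
Fix $\delta>0$ with $ae^{3h\delta}<v$, and fix $a'\in(ae^{-h\delta},a)$. Because $a$ is the smallest minimum point,
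$$h':=\min_{0<w\le a'}I_M(w)/w>h,\qquad\text{so}\qquad\kappa:=1-e^{-(h'-h)\delta}>0.$$
These constants do not depend on $\sigma$. By Step 2, for all small $\sigma$ the value $q(0)=m(0)$ is positive and satisfies $q(0)e^{3h\delta}<v$ and $q(0)e^{-h\delta}<a'$. We claim that
\begin{equation}\label{eq:q}
\begin{aligned}
q&\ge q(0)&&\text{on }[0,3\delta],\\
q&\le q(0)&&\text{on }(-\infty,0],\\
q&\le(1-\kappa)\,q(0)&&\text{on }(-\infty,-2\delta].
\end{aligned}
\end{equation}
By \eqref{eq:gronwall} with $\lambda=h$ and $w_0=v$, the function $q$ is non-decreasing on $\{m\le v\}$. This gives the second line. It also gives the first line at points where $m(x)\le v$; at the other points of $[0,3\delta]$ we have $q(x)>ve^{-3h\delta}>q(0)$.

For the third line, note that $m(-\delta)\le q(0)e^{-h\delta}<a'$. So \eqref{eq:gronwall} applies on $(-\infty,-\delta]$ with $\lambda=h'$ and $w_0=a'$. For $x\le-2\delta$ it gives
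$$q(x)\le e^{(h'-h)(x+\delta)}q(-\delta)\le(1-\kappa)\,q(0).$$

\medskip
\emph{STEP 4}: \emph{the contradiction}.

The weight in \eqref{eq:moment} is odd, so we may replace $q$ there by $q-q(0)$. Using \eqref{eq:q}, and $q\ge0$ on $[3\delta,\infty)$, we find
\begin{align*}
0&\ge q(0)\left(\kappa\int_{2\delta}^\infty xe^{-x^2/(2\sigma^2)}dx-\int_{3\delta}^\infty xe^{-x^2/(2\sigma^2)}dx\right)\\
&=\sigma^2q(0)\left(\kappa\,e^{-4\delta^2/(2\sigma^2)}-e^{-9\delta^2/(2\sigma^2)}\right).
\end{align*}
The last expression is positive for small $\sigma$. Hence $a=v$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Existence is Proposition \ref{pro:exist}. Let $k_0=0$, and let $\Omega$ be an isoperimetric region of volume $v$. For any partition of $\Omega$ into sets $\Omega_1,\Omega_2$ of positive volumes $v_1,v_2$, Proposition \ref{pro:ratio} gives
$$\P(\Omega_1)+\P(\Omega_2)\ge I_M(v_1)+I_M(v_2)>(v_1+v_2)\frac{I_M(v)}{v}=\P(\Omega).$$
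So $\Omega$ is indecomposable.
\end{proof}

\end{document}
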